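\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{A short proof that bipartite graphs with minimum degree at least 15 are antimagic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph with $m$ edges is antimagic if its edges can be numbered $1,\ldots,m$ so that no two vertices have the same sum of incident numbers. Hartsfield and Ringel conjectured in 1990 that $K_2$ is the only connected graph without this property. Deng proved in 2025 that bipartite graphs with minimum degree at least 15 are antimagic, and Deng and Yu recently extended this to all graphs with minimum degree at least seven.

We give a short elementary proof of Deng's theorem. Besides K\"onig's Theorem and Euler tours, it needs only an explicit partition of the labels and a lemma that keeps vertex sums away from the multiples of a large modulus.
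\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs, and undefined terms are as in \cite{Diestel}. Suppose that the edges of a graph $G=(V,E)$ carry integer labels. The \emph{vertex sum} $\sigma(v)$ is the total of the labels on the edges at $v$. The labeling is \emph{antimagic} if it is a bijection from $E$ to $\{1,\ldots,|E|\}$ and $\sigma$ is injective on $V$, and $G$ is \emph{antimagic} if it has such a labeling. The main problem on these labelings dates from 1990.

\begin{conj}[Hartsfield and Ringel \cite{HR}]
The only connected graph that is not antimagic is $K_2$.
\end{conj}

The conjecture is still open. Alon et al.\ \cite{Alon} proved it for graphs of order $n$ with minimum degree at least $c\log n$, where $c$ is an absolute constant, and Eccles \cite{Eccles} proved it for graphs with average degree at least 4182. It also holds for regular graphs \cite{Cranston,CLZ,CLPZ,BBV}. Many other families are listed in Gallian's survey \cite{Gallian}. For bipartite graphs, Deng obtained the following result.

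\begin{thm}[Deng \cite{Deng}]\label{main}
If $G$ is bipartite and $\delta(G)\geq15$, then $G$ is antimagic.
\end{thm}

Deng's proof separates two classes of vertices by their sums modulo three. To do so it constructs a subgraph of prescribed size with no Eulerian component, labels it along trails, and repairs the result by several kinds of switching. Deng and Yu \cite{DengYu} have since proved the stronger theorem that every graph with minimum degree at least seven is antimagic, even with prescribed vertex weights. They also work modulo three, and they use a polynomial degree bound for permutation sums, a lattice-path lemma, integral flows and M.~Hall's difference theorem.

The contribution of this paper is a short proof of Theorem \ref{main} that needs none of this machinery. We replace the modulus three by a large modulus $N$, for which almost all labels come in pairs $\{a,N-a\}$. The sums on an independent set are placed in one short interval of residues, and the other vertices only have to miss that interval. This requirement is weak enough to be met by a greedy argument.

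Several ingredients come from earlier work. The outer frame is the one Shan \cite{Shan} used for antimagic orientations, building on Song, Yang and Zhang \cite{SYZ}: split the vertices by K\"onig's Theorem, put zero-sum sets of labels at the independent side, and label a matching last in increasing order. In that setting the two sides are told apart by the signs of their sums, which is not possible here. Reserved matchings and star forests also appear in \cite{Cranston,Eccles,Deng,DengYu}. Lemma \ref{labels} is a variant of the zero-sum partition of Kaplan, Lev and Roditty \cite{KLR}. The separation of the two sides is done by Lemma \ref{avoid}. Its auxiliary multigraph and its leaf-by-leaf choice of signs have a close counterpart modulo three in \cite[Lemma 3.3]{DengYu}, and Eccles \cite{Eccles} already used the edges in one part of a graph to absorb the labels rejected by another part.

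Section 2 contains the lemmas. In Section 3 we decompose the edge set of $G$ and label it in three steps.

\section{Terminology and lemmas}

We write $[a,b]$ for the set of integers $z$ with $a\leq z\leq b$. Given a modulus $N$, let $\|z\|$ be the distance from the integer $z$ to the nearest multiple of $N$. An \emph{$N$-pair} is a set $\{a,N-a\}$ of integers with $0<a<N/2$, and $a$ is its \emph{value}.

A \emph{couple} is a set of two edges. An \emph{end} of a couple is a vertex incident with exactly one of them, so a couple has at most four ends. A \emph{$W$-link} is a couple that forms a path with both ends in the vertex set $W$. If a couple is labeled with $z$ and $N-z$, then modulo $N$ it contributes $z$ or $-z$ to the sum at each end, and $0$ to the sum at every other vertex.

The first two lemmas are known.

\begin{lemma}[\cite{Shan}]\label{konig}
The vertex set of a bipartite graph can be partitioned into sets $X$ and $Y$ such that $Y$ is independent and some matching $M$ matches all of $X$ into $Y$.
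\end{lemma}

\begin{proof}
By K\"onig's Theorem \cite{Konig}, there are a vertex cover $X$ and a matching $M$ with $|X|=|M|$. Each edge of $M$ then contains exactly one vertex of $X$. Let $Y$ be the complement of $X$.
\end{proof}

\begin{lemma}\label{euler}
Every graph has an orientation in which each vertex $v$ has out-degree at least $\lfloor d(v)/2\rfloor$.
\end{lemma}

\begin{proof}
Join a new vertex to all vertices of odd degree, orient each component along an Euler tour, and delete the new vertex.
\end{proof}

The next lemma partitions the labels.

\begin{lemma}\label{labels}
Let $q,t,k$ be integers with $q\geq1$, $0\leq t\leq q$, $k\geq14q$ and $k\equiv q+t\pmod 2$. For some $N\geq14q$, the set $[1,k]$ can be partitioned into
\begin{itemize}
\item[(i)] an interval $P\subseteq[6q,N-6q]$ of $q$ integers;
\item[(ii)] $t$ triples, each with sum divisible by $N$;
\item[(iii)] a family of $N$-pairs that includes all those with value in $[q+1,4q]$.
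\end{itemize}
\end{lemma}

\begin{proof}
Let $N=k+1$ if $t$ is even and $N=k$ if $t$ is odd. Then $h=(N-1-q)/2$ is an integer, and $h\geq6q$. The set $[1,N-1]$ consists of the interval $P=[h+1,N-1-h]$ and the $N$-pairs with values $1,\ldots,h$. For each $i\in[1,\lfloor t/2\rfloor]$, regroup the three pairs with values $2i$, $5q-i$ and $5q+i$ into the two triples
\[
\{2i,\ 5q-i,\ N-5q-i\}\quad\text{and}\quad\{N-2i,\ N-5q+i,\ 5q+i\}.
\]
If $t$ is odd, form also the triple $\{5q,N-5q,N\}$. The values of the regrouped pairs are distinct and lie in $[1,q]\cup[4q+1,6q]$.
\end{proof}

The last lemma is the heart of the proof.

\begin{lemma}\label{avoid}
Let $q\geq1$ and $N\geq14q$. Let $W$ be a set of at most $q$ vertices of a graph, with an integer $c(x)$ given for each $x\in W$. Let $\mathcal C$ be a family of pairwise edge-disjoint couples such that
\begin{itemize}
\item[(a)] every vertex of $W$ is an end of some couple in $\mathcal C$;
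\item[(b)] at least $5q$ couples in $\mathcal C$ are $W$-links.
\end{itemize}
Let $\mathcal L$ be a family of $|\mathcal C|$ distinct $N$-pairs that includes all those with value in $[q+1,4q]$. Then the couples can be labeled, each with its own pair from $\mathcal L$, so that
\[
\|c(x)+\sigma_{\mathcal C}(x)\|\geq q\qquad\text{for all }x\in W,
\]
where $\sigma_{\mathcal C}(x)$ is the sum of these labels at $x$.
\end{lemma}

\begin{proof}
Call an integer $z$ \emph{bad} if $\|z\|<q$, and call $x\in W$ \emph{safe} if $c(x)+\sigma_{\mathcal C}(x)$ is not bad. The bad integers form $2q-1$ residue classes. Two integers whose difference lies in $[2q,N-2q]$ are never both bad.

Let $H$ be the loopless multigraph on $W$ whose edges are the $W$-links in $\mathcal C$, each joining its two ends. Two parallel edges count as a cycle. Let $U$ be the set of vertices in those components of $H$ that contain a cycle. In each such component choose a connected spanning subgraph with exactly one cycle. Call the edges of these subgraphs \emph{switches}, and call the other edges of $H[U]$ \emph{spare}. There are $|U|\leq q$ switches, and $H-U$ is a forest. So by (b) there are at least $5q-|W|\geq4q$ spare links.

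Reserve a different pair for each switch. One switch on each chosen cycle gets a value $b\in[3q+1,4q]$, and every other switch gets a value $a\in[q+1,2q]$. For all such $a$ and $b$,
\begin{equation}\label{gaps}
2a,\quad 2b,\quad 2(b-a),\quad 2(b+a)\ \in\ [2q,12q]\subseteq[2q,N-2q].
\end{equation}

\emph{The vertices outside $U$.} Label the couples that are not edges of $H[U]$ one at a time, using unreserved pairs. These couples include all those with an end in $W\setminus U$. Suppose it is the turn of $\{e,e'\}$. As the spare links are still unlabeled, at least $4q$ unreserved pairs are unused. So there are at least $8q$ choices, distinct modulo $N$, for the label $z$ of $e$, with $e'$ receiving $N-z$. Consider the vertices $x\in W\setminus U$ for which $\{e,e'\}$ is the last couple having $x$ as an end. There are at most four of them, and each is safe for all but at most $2q-1$ choices of $z$. Since $4(2q-1)<8q$, some choice makes all of them safe. Later couples do not change their sums modulo $N$. By (a), this process makes every vertex of $W\setminus U$ safe. Now put the remaining unreserved pairs on the spare links arbitrarily.

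\emph{The vertices of $U$.} It remains to \emph{set} each switch, that is, to decide which of its two edges gets which label of its reserved pair. Modulo $N$, the two settings change the sum at either end by amounts that differ by twice the value of the pair. So by \eqref{gaps}, a vertex that is an end of exactly one unset switch can be made safe by setting that switch.

In each chosen subgraph, apply this to a leaf, delete the leaf, and repeat until only the cycle is left. Write the cycle as $x_1e_1x_2e_2\ldots x_re_rx_1$, where $r\geq2$, the switch $e_1$ has value $b\in[3q+1,4q]$, and $e_r$ has value $a\in[q+1,2q]$. The four ways to set $e_1$ and $e_r$ give $c(x_1)+\sigma_{\mathcal C}(x_1)\equiv z\pm b\pm a\pmod N$ for a fixed $z$. By \eqref{gaps}, at most one of these four numbers is bad. Hence we can set $e_1$ so that $x_1$ is safe under both settings of $e_r$. Finally, for $i=2,\ldots,r$ in turn, set $e_i$ so that $x_i$ is safe.
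\end{proof}

\section{Proof of the main result}

We first split the edges into single edges, triples and couples, in a way that fits Lemma \ref{labels}. We then label them, leaving a matching to the end.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $G=(V,E)$ be bipartite with $m$ edges and $\delta(G)\geq15$.

\head{1. The partition of $V$ and the decomposition of $E$.}

\head{1.1. The vertex sets.}
Take $X$, $Y$ and $M$ from Lemma \ref{konig}. By Lemma \ref{euler}, orient $G-M$ so that every out-degree is at least $7$. Let $R$ be the set of vertices of $X$ with no out-neighbor in $Y$, and let $Z=\emptyset$. If $|R|$ is odd, remove one vertex $x^*$ from $R$ and do the following:
\begin{itemize}
\item if some edge of $G-M$ joins $x^*$ to $Y$, reverse one such edge;
\item otherwise, redefine $Z=\{x^*\}$.
\end{itemize}
Put $W=X\setminus Z$ and $q=|Y\cup Z|$, so that $|W|\leq|Y|\leq q$. Now $|R|$ is even, every out-degree is at least $6$, the set $Y\cup Z$ is independent in $G-M$, and a vertex of $W$ has an out-neighbor in $Y$ if and only if it is not in $R$.

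\head{1.2. The edge sets.}
For $v\in Y$ let $E_v$ be the set of all edges at $v$, and for $v\in Z$ let $E_v$ be the set of edges of $G-M$ at $v$. These $q$ stars are edge-disjoint, each has at least $14$ edges, and together they contain exactly the edges outside $G[W]$. Split each star $E_v$ as follows.
\begin{itemize}
\item Choose a \emph{key edge} $g_v$. It is the edge of $M$ in $E_v$ if there is one, and otherwise any edge directed out of $v$.
\item If $|E_v|$ is even, choose a \emph{triple} of three further edges directed out of $v$.
\item Divide the remaining edges, whose number is even and at least $10$, into couples.
\end{itemize}
These couples avoid $M$, so they are $W$-links, and there are at least $5q$ of them. Each $x\in W\setminus R$ has an edge directed to some $y\in Y$. This edge is neither the key edge of $E_y$ nor in its triple, so $x$ is an end of one of the links.

Next divide $R$ into sets $\{x,x'\}$ of size two. For each of them, form a couple from an edge directed from $x$ to $W\setminus\{x'\}$ and an edge directed from $x'$ to $W\setminus\{x\}$. Such edges exist because $x$ and $x'$ each have at least six out-neighbors, all in $X$, and $|Z|\leq1$. Both $x$ and $x'$ are ends of this couple. The chosen edges lie in $G[W]$ and have distinct tails, so no edge is used twice.

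The family $\mathcal C$ of all the couples formed above therefore satisfies (a) and (b) of Lemma \ref{avoid}.

\head{2. The labeling.}
Let $t\leq q$ be the number of triples, and let $k=q+3t+2|\mathcal C|$ be the number of edges that are key edges or lie in a triple or a couple. Then $k\geq14q$ and $k\equiv q+t\pmod2$. Lemma \ref{labels} gives a modulus $N$ and a partition of $[1,k]$ into an interval $P$, $t$ triples, and a family $\mathcal L$ of $|\mathcal C|$ $N$-pairs. We construct a bijection $f:E\to[1,m]$ according to Table \ref{plan}.

\begin{table}[htbp]
\begin{tabular}{|l|l|l|}\hline
edges & number & labels\\\hline
key edges, including all of $M$ & $q$ & the interval $P$\\
edges in triples & $3t$ & triples with sum divisible by $N$\\
edges in couples & $2|\mathcal C|$ & the $N$-pairs in $\mathcal L$\\
other edges, all in $G[W]$ & $m-k$ & $[k+1,m]$\\\hline
\end{tabular}
\medskip
\caption{The parts of $E$ and their labels.}\label{plan}
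\end{table}

Each triple of edges will receive a triple of labels, and each couple an $N$-pair. So for $v\in Y\cup Z$ we shall have
\begin{equation}\label{star}
\sum_{e\in E_v}f(e)\equiv f(g_v)\pmod N.
\end{equation}

\head{Step 1.} Label all edges outside $M$ and outside the couples, arbitrarily within these rules. For $x\in W$, let $c(x)$ be the resulting sum at $x$.

\head{Step 2.} Label the couples by Lemma \ref{avoid}. Only $M$ is now unlabeled. Let $s(x)$ be the current sum at $x\in X$. Then
\begin{equation}\label{far}
\|s(x)\|\geq q\qquad\text{for all }x\in X.
\end{equation}
For $x\in W$ this is the conclusion of Lemma \ref{avoid}. For $x\in Z$ it follows from \eqref{star}, since $f(g_x)\in P\subseteq[6q,N-6q]$.

\head{Step 3.} List $X$ as $x_1,\ldots,x_n$ so that $s(x_1)\leq\cdots\leq s(x_n)$. Let $p_1<\cdots<p_n$ be the unused labels of $P$, and give $p_i$ to the edge of $M$ at $x_i$.

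\medskip
The sums $\sigma(x_i)=s(x_i)+p_i$ increase strictly with $i$, so the vertices of $X$ have distinct sums. For $y\in Y$, \eqref{star} gives $\sigma(y)\equiv f(g_y)\pmod N$. The labels $f(g_y)$ are distinct elements of $P\subseteq[1,N-1]$, so the vertices of $Y$ have distinct sums. Finally, if $\sigma(x_i)=\sigma(y)$ for some $y\in Y$, then $s(x_i)\equiv f(g_y)-p_i\pmod N$. Both $f(g_y)$ and $p_i$ lie in the interval $P$ of $q$ integers, so $\|s(x_i)\|<q$, contrary to \eqref{far}. Hence $f$ is antimagic.
\end{proof}

\end{document}
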